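\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Cyl}{\mathbf{C}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Hn}{\mathscr{H}^{n}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\heat}{\Bigl(\frac{d}{dt}-\Delta\Bigr)}

\newtheorem{mthm}{Theorem}
\newtheorem*{remark}{Remark}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{seclem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof that almost graphical hypersurfaces become
graphical under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a mean curvature flow of hypersurfaces that starts in a thin slab as a
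Lipschitz graph, apart from a piece of small area above a narrow strip. Lahiri
proved that it soon becomes a graph in a smaller cylinder, however large the
Lipschitz constant is. We give a short proof, which also shows that the
assumption on the area is superfluous. The main point is that a solution of the
heat equation in the horizontal variables becomes a subsolution along the flow
once a multiple of the squared height is added. Lahiri's companion theorem,
that local Lipschitz graphs remain graphs, is obtained by examining the
earliest steep point.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Overview}

\paragraph{Setting}
Let $I$ be an interval and let $U\subset\R^{n+1}$ be open. A mean curvature
flow $(M_t)_{t\in I}$ in $U$ consists of the images of a smooth family of
embeddings $\Psi(t,\cdot):M^n\to\R^{n+1}$ whose velocity $\partial_t\Psi$ is
the mean curvature vector. Flows are properly embedded in $U$ in the usual
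sense: they have no boundary there, and
$\{(t,p):t\in I',\ \Psi(t,p)\in U'\}$ is compact whenever $I'\subset I$ and
$U'\subset U$ are compact.

For $D\subset\R^n$ and an interval $J$, we call $M_t$ \emph{graphical in
$D\times J$} if $M_t\cap(D\times J)$ is the graph of a function defined on all
of $D$. The \emph{slope} is the Lipschitz constant of that function.

\paragraph{Problem 1}
Suppose that $M_0$ is graphical in a cylinder, with slope at most $L$. Is there
a time, determined by $n$ and $L$, up to which $M_t$ is graphical in the
cylinder of half the size?

\paragraph{Problem 2}
Suppose that $M_0$ lies in a thin slab, but is known to be graphical only away
from an exceptional set $E\subset\R^n$. Does the flow remove the defect after a
short wait?

\paragraph{History and known results}
As long as a flow is known to be graphical, the interior estimates of Ecker and
Huisken \cite{EH} control its gradient and curvature. They do not by themselves
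keep non-graphical parts from entering through the side of the cylinder. Chen
and Yin \cite{CY} excluded this for small slope and bounded initial curvature.
Ilmanen, Neves and Schulze \cite[1.5]{INS} settled Problem 1 for small slope by
means of White's regularity theorem \cite{Wh}. For Brakke flows this case is
treated in \cite{La16}.

For arbitrary $L$ both problems were solved by Lahiri \cite{La}. That proof
first solves Problem 2 for small slope and deduces Problem 1 for small slope.
It then passes to graphs of bounded curvature by working in tilted cylinders,
and reaches Problem 1 for large slope by iterating over time intervals. For
Problem 2 it follows the growing non-graphical region and estimates its area,
which is assumed to be small initially.

\paragraph{Results of the present article}
We give direct proofs of the two main theorems of \cite{La}. The first one
answers Problem 1.

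\begin{mthm}\label{main1}
Given $L>0$, there is $\kappa_L=\kappa_L(n,L)>0$ with the following property.
If $(M_t)_{t\in[0,\tau)}$ is a mean curvature flow in
$\B^n(0,2)\times(-2,2)$, and $M_0$ meets this cylinder in the graph of an
$L$-Lipschitz function $\B^n(0,2)\to[-\frac12,\frac12]$, then $M_t$ is
graphical in $\B^n(0,1)\times(-1,1)$ for $0\le t<\min\{\kappa_L,\tau\}$.
\end{mthm}

The second one answers Problem 2.

\begin{mthm}\label{main2}
There is $\kappa=\kappa(n)>0$, and given $L>0$ and $\epsilon\in(0,\kappa)$
there is $\gamma=\gamma(n,L,\epsilon)>0$, with the following property. Let
$(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in $\B^{n+1}(0,3)$ with
\[
M_0\cap\B^{n+1}(0,3)\subset\R^n\times(-\gamma,\gamma).
\]
If $M_0$ is graphical in $(\B^n(0,2)\setminus E)\times(-2,2)$ with slope at
most $L$, for some closed set $E\subset\R^{n-1}\times(-\gamma,\gamma)$, then
$M_t$ is graphical in $\B^n(0,1)\times(-1,1)$ for
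$\epsilon\le t<\min\{\kappa,\tau\}$.
\end{mthm}

\begin{remark}
\begin{enumerate}
\item In \cite[Theorem 2]{La} the part of $M_0$ above $E$ must have area at
most $\gamma$. Here its area is unrestricted.
\item Theorems \ref{stay} and \ref{become} below contain the quantitative
versions \cite[3.1.1, 3.2.1]{La}, with all their estimates. In the latter the
strip is replaced by a porosity condition.
\item We do not decide whether $\kappa_L$ and $\gamma$ have to depend on $L$.
\end{enumerate}
\end{remark}

The only regularity results we quote are the interior curvature estimates and
White's theorem. No result of \cite{La} and no pseudolocality theorem is used.

\paragraph{Outline of the proof of Theorem \ref{main1}}
Let the cylinder shrink by $\Lambda\sqrt t$, and take the earliest point
$(t_0,x_0)$ in it at which the tangent plane is steep. For large $\Lambda$
there is no steep point near $x_0$ up to time $(1-\theta)t_0$, where $\theta$
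is as small as we wish. At that time the maximum principle gives a better bound
for the slope. By White's theorem the normal turns at a rate that is bounded
independently of $\theta$, so it has no time to become steep. The three
estimates involved, and the shrinking rate, are those of
\cite[Section 3.1]{La}. Applying them at a single point removes the iteration
and the intermediate theorems for small slope and for bounded curvature.

\paragraph{Outline of the proof of Theorem \ref{main2}}
We never examine the initial surface above $E$. Instead we fix one graphical
patch beside it. By Theorem \ref{main1} and the slab condition, the patch is
nearly horizontal a moment later. Let $\varphi(t,y)$ solve the heat equation on
$\R^n$, starting at that moment from a probability density supported in the
patch. If $z$ is the height and $|D^2\varphi|\le2K$, then
\[
\heat\bigl(\varphi+Kz^2\bigr)\le0
\]
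along any mean curvature flow. In a thin slab $Kz^2$ is negligible. So the area
weighted with a slight truncation of $\varphi$ stays below $1+o(1)$, while
$\varphi$ spreads across $E$. A single flat sheet already uses up this amount,
and White's theorem applies.

Integrating subsolutions goes back to Brakke \cite[Chapter 3]{Br}. The closest
relative of our area estimate is Brakke's expanding holes lemma
\cite[6.5]{Br}; see also \cite[Lemma 5.3]{ST} and \cite[Lemma 5.1]{Mo}. The
error term in that lemma is an integral of $z^2$ over the surface. Putting
$z^2$ into the test function avoids this term, and with it any a priori area
bound. Functions of a similar shape serve as comparison functions in
\cite{DGS}.

\paragraph{Organisation of the paper}
After fixing notation in Section \ref{notation}, we collect the standard
estimates in Section \ref{known}. Theorem \ref{main1} is proved in Section
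\ref{secstay} and Theorem \ref{main2} in Section \ref{secbecome}. The appendix
records how sheets are counted.

\subsection{Notation and definitions}\label{notation}
Points are written $x=(y,z)\in\R^n\times\R$. Open balls in $\R^n$ and
$\R^{n+1}$ are denoted by $\B^n(a,r)$ and $\B(x,r)$, and
$\omega_n:=\Ln(\B^n(0,1))$. We put $u_+:=\max\{u,0\}$ and
\[
\Cyl(a,r,h):=\B^n(a,r)\times(-h,h),\qquad
\Pb(t,x,r):=(t-r^2,t]\times\B(x,r).
\]
Constants $C,c>0$ depend only on $n$, unless other arguments are shown.

On $M_t$ we have the gradient $\nabla$, the Laplacian $\Delta$, the area
measure $\mu_t$, the second fundamental form $A$, the mean curvature $H$ and a
local unit normal $\nu=(\hat\nu,\nu_{n+1})$. The function
\[
w:=|\nu_{n+1}|
\]
does not depend on the choice of $\nu$, and
$|\nabla z|^2=|\hat\nu|^2=1-w^2$. On the graph of $g$ we have
$w=(1+|Dg|^2)^{-1/2}$. The derivative along the trajectories
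$t\mapsto\Psi(t,p)$ is written $\frac{d}{dt}$.

We repeatedly use that, by Taylor's formula, every
$\psi\in\mathcal C^2([0,\ell])$ satisfies
\begin{equation}\label{interp}
|\psi'(0)|\le2\ell^{-1}\sup|\psi|+\ell\sup|\psi''|.
\end{equation}

\section{Standard estimates}\label{known}
\subsection{Evolution equations}
The following identities can be found in \cite{Ec}:
\begin{equation}\label{evol}
\frac{d}{dt}d\mu_t=-H^2d\mu_t,\qquad
\Bigl|\frac{d\nu}{dt}\Bigr|=|\nabla H|,\qquad
\heat w=|A|^2w\ \text{ where }w>0.
\end{equation}
For the restriction of a smooth function $u(t,x)$ to the flow one has
\begin{equation}\label{ambient}
\heat u=\partial_tu-\operatorname{trace}D^2u+D^2u(\nu,\nu).
\end{equation}
In particular $|x-x_0|^2+2nt$ solves the heat equation along the flow. The
maximum principle then gives the comparison with spheres.

\begin{lem}[{\cite[3.7]{Br}}]\label{sphere}
If $(M_t)_{t\in[0,\tau)}$ is a mean curvature flow in $U$ and the ball
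$\B(x_0,r)\subset U$ misses $M_0$, then $|x-x_0|^2\ge r^2-2nt$ for all
$x\in M_t$.
\end{lem}

\subsection{Local regularity}

\begin{thm}[{\cite[Section 3]{EH}, \cite[Chapter 3]{Ec}}]\label{EH}
\leavevmode
\begin{enumerate}
\item[(i)] If the graphs of $g:[t_0-r^2,t_0]\times\B^n(a,2r)\to\R$ move by mean
curvature and $|Dg|\le L$, then $|D^2g(t_0,\cdot)|\le C(n,L)r^{-1}$ on
$\B^n(a,r)$.
\item[(ii)] If a mean curvature flow in $\Pb(t_0,x_0,r)$ satisfies
$|A|\le Kr^{-1}$ there, then $|\nabla A|\le C(n,K)r^{-2}$ in
$\Pb(t_0,x_0,r/2)$.
\end{enumerate}
\end{thm}

We quote White's theorem as it is formulated in \cite[2.14]{Ha}, at unit scale;
see also \cite[C.1]{HK}.

\begin{thm}[\cite{Wh}]\label{white}
There are $\epsilon_0,C>0$, depending only on $n$, with the following property.
If $\rho>1$ and a mean curvature flow in $\Pb(t_0,x_0,4n\rho)$ satisfies
\[
\int_{M_{t_1-1}}(4\pi)^{-n/2}e^{-|x-x_1|^2/4}
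\Bigl(1-\frac{|x-x_1|^2-2n}{\rho^2}\Bigr)_+^3\le1+2\epsilon_0
\]
for all $(t_1,x_1)\in\Pb(t_0,x_0,1)$, then $|A|\le C$ in
$\Pb(t_0,x_0,\frac12)$.
\end{thm}

In both applications we check the hypothesis by comparing the surface with its
projection to a hyperplane.

\begin{cor}\label{shadow}
There are $R,C_0\ge2$, depending only on $n$, with the following property.
Consider a mean curvature flow in $\Pb(t_0,x_0,Rr)$. Suppose that for each
$t\in[t_0-2r^2,t_0-r^2]$ there is an orthogonal projection $\Pi$ onto a
hyperplane such that $S:=M_t\cap\B(x_0,Rr)$ satisfies
\[
\Hn(S)-\Hn(\Pi S)\le\epsilon_0r^n.
\]
Then $r|A|+r|H|+r^2|\nabla H|\le C_0$ in $\Pb(t_0,x_0,r/4)$.
\end{cor}

\begin{proof}
Scale to $r=1$. Fix $\rho\ge2$ with
$(1+2n\rho^{-2})^3(1+\epsilon_0)\le1+2\epsilon_0$ and put $R:=4n\rho$. The
cut-off factor in Theorem \ref{white} is at most $(1+2n\rho^{-2})^3$ and
vanishes outside $\B(x_0,R)$. The Gaussian factor is at most $G\circ\Pi$, where
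$G(\xi):=(4\pi)^{-n/2}e^{-|\xi-\Pi x_1|^2/4}\le1$ has integral one over the
hyperplane. Projections do not increase area, so the push-forward of $\Hn|_S$
under $\Pi$ exceeds $\Hn|_{\Pi S}$ by a non-negative measure, whose mass is at
most $\epsilon_0$. Hence $\int_SG\circ\Pi\le1+\epsilon_0$. Now apply Theorem
\ref{white} and then Theorem \ref{EH}(ii).
\end{proof}

\section{Graphical representation}
\subsection{Stay graphical}\label{secstay}
This section is devoted to the general form of Theorem \ref{main1}.

\begin{thm}\label{stay}
Given $L\ge1$, there is $\Lambda=\Lambda(n,L)\ge12\sqrt n$ with the following
property. Let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow in
$U=\Cyl(a,\rho,\Gamma)$ such that $M_0\cap U$ is the graph of an $L$-Lipschitz
function $f:\B^n(a,\rho)\to\R$. Let $t\in[0,\tau)$ and suppose that
$\sigma:=\Lambda\sqrt t$ satisfies $\sigma<\rho$ and $\sup|f|+2\sigma<\Gamma$.
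Then $M_t$ is graphical in $\Cyl(a,\rho-\sigma,\Gamma-\sigma)$, and the graph
function $g$ satisfies $|g-f|\le\sigma$ and $|Dg|\le4L$.
\end{thm}

\begin{rem}
Theorem \ref{main1} follows with $\kappa_L=(2\Lambda)^{-2}$: take
$\rho=\Gamma=2$ and replace $L$ by $\max\{L,1\}$. The assumptions of
\cite[3.1.1]{La}, namely $\sup|f|\le\Gamma-2\delta\rho$ and
$\sigma<\delta\rho\le\rho$, imply ours.
\end{rem}

\begin{proof}
We fix the constants first. Let $K:=2C(n,4L)$ with $C(n,\cdot)$ from Theorem
\ref{EH}(i). Choose $r\in(0,\frac1{2R}]$ so small that $KRr<1$ and
\begin{equation}\label{choicer}
\bigl((1-KRr)^{-n}-1\bigr)\omega_nR^n\le\epsilon_0 .
\end{equation}
Then put
\[
b:=2L\sqrt n,\qquad\theta:=\frac{r^2}{16C_0L},\qquad
\Lambda:=\frac{6b}{1-\sqrt{1-\theta}}.
\]
Let $d(x):=\operatorname{dist}(x,\R^{n+1}\setminus U)$. By Lemma \ref{sphere},
a point $x\in M_t$ with $d(x)>\sqrt{2nt}$ lies within distance $\sqrt{2nt}$ of
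the graph of $f$. As $z-f(y)$ is a $\sqrt2L$-Lipschitz function of $x$,
\begin{equation}\label{near}
|z-f(y)|\le b\sqrt t\qquad\text{if }x\in M_t\text{ and }d(x)>b\sqrt t.
\end{equation}
We claim that
\begin{equation}\label{claim}
w>\frac1{4L}\qquad\text{if }x\in M_t\text{ and }d(x)>\Lambda\sqrt t.
\end{equation}
The theorem follows from \eqref{near}, \eqref{claim} and Lemma
\ref{sheets}(i), applied for times in $[0,t]$ to
$\B^n(a,\rho-\sigma)\times[-h,h]$, where $\sup|f|+\sigma<h<\Gamma-\sigma$.

Suppose that \eqref{claim} fails. Then for some $\delta>0$ there are points of
the flow with $d(x)\ge\Lambda\sqrt t+\delta$ and $w\le\frac1{4L}$. By
properness there is an earliest one, say $(t_0,x_0)$ with $x_0=(y_0,z_0)$.
Since $w\ge(\sqrt2L)^{-1}$ on $M_0\cap U$, we have $t_0>0$, and we rescale to
$t_0=1$. On the closure $Q$ of $\B(x_0,5b)$ we have
\[
d\ge\Lambda+\delta-5b=\Lambda\sqrt{1-\theta}+\delta+b.
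\]
So \eqref{near} applies in $Q$ for $t\le1$, and the minimality of $t_0$ gives
\begin{equation}\label{before}
w>\frac1{4L}\qquad\text{on }M_t\cap Q\text{ for }0\le t\le1-\theta.
\end{equation}

\emph{Step 1: a better bound at time $1-\theta$.}
As in \cite[2.1]{EH}, we compare $w$ with a cut-off function. By \eqref{evol}
and \eqref{before},
\[
w-\frac1{\sqrt2L}\Bigl(1-\frac{|x-x_0|^2+2nt}{25b^2}\Bigr)
\]
is a supersolution of the heat equation on $M_t\cap Q$ for $t\le1-\theta$. It
is non-negative at $t=0$ and on $\partial Q$, hence everywhere. Since
$1+2n\le b^2$, we get
\begin{equation}\label{better}
w\ge\frac{24}{25\sqrt2L}>\frac1{2L}\qquad\text{on }M_{1-\theta}\cap\B(x_0,1).
\end{equation}

\emph{Step 2: curvature bounds up to time $1$.}
Consider the cylinder $Z:=\B^n(y_0,2)\times[z_0-4b,z_0+4b]\subset Q$. For
$x\in M_t\cap Z$ and $t\le1$, \eqref{near} gives $|z-z_0|\le b+2L+b\le3b$. Also
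$|f(y_0)-z_0|\le b$. By \eqref{before} and Lemma \ref{sheets}(i), $M_t\cap Z$
is therefore the graph of a function $g(t,\cdot)$ with $|Dg|\le4L$ for
$t\le1-\theta$. Theorem \ref{EH}(i) yields $|D^2g|\le K$ on
$[\frac12,1-\theta]\times\B^n(y_0,\frac12)$.

Let $t\in[1-2r^2,1-r^2]\subset[\frac12,1-\theta]$ and $S:=M_t\cap\B(x_0,Rr)$.
Let $\Pi$ be the orthogonal projection onto the graph of the linear map
$Dg(t,y_0)$. For $x,x'\in S$, the distance of $x-x'$ from this hyperplane is at
most
\[
|g(t,y)-g(t,y')-Dg(t,y_0)(y-y')|\le KRr|x-x'|.
\]
Hence $|\Pi x-\Pi x'|\ge(1-KRr)|x-x'|$, and so
$\Hn(S)\le(1-KRr)^{-n}\Hn(\Pi S)$. As $\Hn(\Pi S)\le\omega_n(Rr)^n$,
\eqref{choicer} allows us to use Corollary \ref{shadow}. Thus $|H|\le C_0/r$
and $|\nabla H|\le C_0/r^2$ in $\Pb(1,x_0,r/4)$.

\emph{Step 3: the contradiction.}
Follow the trajectory through $(1,x_0)$ back to time $1-\theta$, noting that
$\theta<r^2/16$. While it is in $\B(x_0,r/4)$, it travels at most
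$C_0\theta/r\le r/16$, so it never leaves this ball. By \eqref{evol} its normal
changes by at most $C_0\theta/r^2=\frac1{16L}$. It therefore reaches a point of
$M_{1-\theta}\cap\B(x_0,1)$ with $w\le\frac1{4L}+\frac1{16L}$. This contradicts
\eqref{better}.
\end{proof}

\subsection{Become graphical}\label{secbecome}
We turn to the general form of Theorem \ref{main2}. Besides the slab condition,
it asks only for a graphical patch close to every point.

\begin{thm}\label{become}
There are $\kappa,C>0$ depending only on $n$, and given $L\ge1$ there is
$\lambda_0=\lambda_0(n,L)\in(0,1)$, with the following property. Let
$0<\lambda\le\lambda_0$ and let $(M_t)_{t\in[0,\tau)}$ be a mean curvature flow
in $\Cyl(0,2,2)$ with
\[
M_0\cap\Cyl(0,2,2)\subset\{|z|\le\lambda^2\}.
\]
Suppose that every ball of radius $3\lambda$ in $\B^n(0,2)$ contains a ball $D$
of radius $\lambda$ such that $M_0$ is graphical in $D\times(-2,2)$ with slope
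at most $L$. Then for $2\lambda^2\le t<\min\{\kappa,\tau\}$ the hypersurface
$M_t$ is graphical in $\Cyl(0,1,1)$, and the graph function satisfies
\begin{equation}\label{estimates}
|g|\le Ct,\qquad|Dg|\le Ct^{1/4},\qquad|D^2g|\le Ct^{-1/2}.
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The balls $D$ exist if $M_0$ is graphical, with gradient at most $L$,
away from a strip $\{|y_n-h|<\lambda\}$. Indeed, one of the two balls
$\B^n(y\pm2\lambda\mathbf e_n,\lambda)\subset\B^n(y,3\lambda)$ misses the
strip.
\item Since $\Cyl(0,2,2)\subset\B(0,3)$, Theorem \ref{main2} follows with
$\gamma=\lambda^2$ and $\lambda=\min\{\lambda_0,\sqrt{\epsilon/2}\}$, after
replacing $L$ by $\max\{L,1\}$.
\item After translating and scaling, \cite[3.2.1]{La} assumes a slab of
half-width $\lambda^{2n}\le\lambda^2$, a strip of half-width
$\lambda^n\le\lambda$ and an area bound. It asserts a graphical representation
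with \eqref{estimates} for times in
$[\Lambda_0\lambda^2,\Lambda_0\lambda^2+\sigma_0)$. We recover this with
$\Lambda_0=2$ and $\sigma_0=\kappa/2$, by decreasing $\lambda_0$ so that
$\lambda_0^2\le\kappa/4$.
\end{enumerate}
\end{rem}

The theorem rests on the fact that a graphical patch spreads when the slab is
thin.

\begin{lem}\label{spread}
Given $L\ge1$, there is $\eta=\eta(n,L)\in(0,\frac1{16})$ with the following
property. Let $(M_t)_{t\in[0,1]}$ be a mean curvature flow in
$U=\Cyl(0,\eta^{-1},1)$ with $|z|\le\eta$ on $M_t\cap U$ for all $t$. If $M_0$
is graphical in $\Cyl(0,1,1)$ with slope at most $L$, then $M_1$ is graphical
in $\Cyl(0,3,1)$ with slope at most $1$.
\end{lem}

\begin{proof}
We write $M_t$ for $M_t\cap U$. By $o(1)$ we denote quantities that tend to
zero with $\eta$, at a rate depending only on $n$ and $L$.

\emph{Step 1: the patch flattens} (compare \cite[3.1.4]{La}).
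Let $s:=(4\Lambda)^{-2}$ with $\Lambda$ from Theorem \ref{stay}. For $t\le s$
that theorem shows that $M_t$ is graphical in $\Cyl(0,\frac34,1)$, with a graph
function $g$ of slope at most $4L$. By Theorem \ref{EH}(i),
$|D^2g(s,\cdot)|\le C(n,L)$ on $\B^n(0,\frac12)$. Since $|g|\le\eta$,
\eqref{interp} with $\ell=\sqrt\eta$ gives
\begin{equation}\label{flat}
|Dg(s,\cdot)|=o(1)\qquad\text{on }\B^n(0,\tfrac14).
\end{equation}

\emph{Step 2: the area estimate.}
By Lemma \ref{sheets}(ii), each $M_t$ projects onto all of
$\B^n(0,\eta^{-1})$. Hence
\[
e_t(Y):=\Hn\bigl(M_t\cap(Y\times\R)\bigr)-\Ln(Y)
\]
defines a non-negative measure on this ball. We show that
\begin{equation}\label{excess}
e_t(\B^n(0,4))=o(1)\qquad\text{for }\tfrac12\le t\le1.
\end{equation}

Fix a smooth probability density with compact support in $\B^n(0,\frac14)$. Let
$\varphi:[s,1]\times\R^n\to[0,\infty)$ be the bounded solution of the heat
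equation that equals this density at time $s$. The heat kernel representation
shows that
\[
\int_{\R^n}\varphi(t,\cdot)=1,\qquad\varphi\le Ce^{-|y|},\qquad
|D^2\varphi|\le2K
\]
for some $K=K(n)$. As $s<\frac14$, it also gives $\varphi\ge c$ on
$[\frac12,1]\times\B^n(0,4)$. Put
\[
u(t,x):=\varphi(t,y)+Kz^2-2\eta .
\]
By \eqref{ambient},
\[
\heat u=D^2\varphi(\hat\nu,\hat\nu)-2K|\hat\nu|^2\le0 .
\]
For small $\eta$ we have $\varphi-2\eta\le u\le\varphi-\eta$ on $M_t$. In
particular $u\le0$ on the part of $M_t$ where $|y|\ge(2\eta)^{-1}$. Let $F$ be
a smooth convex function that vanishes on $(-\infty,0]$. Then $F(u)$ has
compact support on the flow, and \eqref{evol} gives
\[
\frac{d}{dt}\int_{M_t}F(u)\le\int_{M_t}F'(u)\Delta u
=-\int_{M_t}F''(u)|\nabla u|^2\le0 .
\]
Letting $F$ converge uniformly to the positive part, and using \eqref{flat}, we
obtain
\[
\int_{M_t}(\varphi-2\eta)_+\le\int_{M_t}u_+\le\int_{M_s}u_+
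\le\int_{M_s}\varphi=1+o(1).
\]
On the other hand,
\[
\int_{\R^n}(\varphi-2\eta)_+\ge1-\int_{\R^n}\min\{Ce^{-|y|},2\eta\}=1-o(1).
\]
Subtracting gives $\int(\varphi-2\eta)_+\,de_t=o(1)$. The lower bound for
$\varphi$ now yields \eqref{excess}.

\emph{Step 3: one sheet.}
Let $x_0\in M_1\cap\Cyl(0,\frac72,1)$ and let $\Pi$ be the projection onto
$\R^n$. For $\frac12\le t\le1$ the set $S:=M_t\cap\B(x_0,\frac12)$ satisfies
\[
\Hn(S)-\Ln(\Pi S)\le e_t(\Pi S)=o(1).
\]
So for small $\eta$, Corollary \ref{shadow} with $r=\frac1{2R}$ shows that
$|A|\le C$ on $M_1\cap\Cyl(0,\frac72,1)$. By properness, unit speed geodesics
of $M_1$ that start in $\Cyl(0,3,1)$ exist up to length $\sqrt\eta$. Along them
$|z|\le\eta$ and $|z''|\le|A|\le C$. Hence \eqref{interp} gives
$|\nabla z|=o(1)$, and thus $w\ge1/\sqrt2$, on $M_1\cap\Cyl(0,3,1)$. By Lemma
\ref{sheets}(i), $M_1$ has a constant number $N\ge1$ of sheets over
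$\B^n(0,3)$. Finally
\[
(N-1)\Ln(\B^n(0,3))\le e_1(\B^n(0,3))=o(1),
\]
so $N=1$ for small $\eta$. The bound for $w$ says that the slope is at most
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{become}]
Put $\lambda_0:=\eta/(12n)$ with $\eta$ from Lemma \ref{spread}. Put
$\kappa:=(8\Lambda(n,1))^{-2}$ with $\Lambda$ from Theorem \ref{stay}, so that
$n\kappa\le96^{-2}$. We only consider times below $\min\{\kappa,\tau\}$, and we
may assume that $2\lambda^2$ is such a time. We first show that
\begin{equation}\label{height}
|z|\le\lambda^2+8nt\qquad\text{on }M_t\cap\Cyl(0,\tfrac74,\tfrac74).
\end{equation}
For a point $(y,z)$ of this set, the ball of radius $\frac14$ around
$(y,\max\{z,\lambda^2+\frac14\})$ lies in $\Cyl(0,2,2)$ and misses $M_0$. Lemma
\ref{sphere} gives
\[
(\lambda^2+\tfrac14-z)_+\ge\sqrt{\tfrac1{16}-2nt}\ge\tfrac14-8nt>0.
\]
This is the upper bound for $z$, and the lower bound follows by reflection.

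Let $y\in\B^n(0,\frac32)$, and let $D=\B^n(a,\lambda)\subset\B^n(y,3\lambda)$
be as in the hypothesis. By the choice of $\lambda_0$ we have
$\Cyl(a,\lambda/\eta,\lambda)\subset\Cyl(0,\frac74,\frac74)$. By
\eqref{height}, the flow in the latter cylinder satisfies
$|z|\le9n\lambda^2\le\eta\lambda$ for $t\le\lambda^2$. So Lemma \ref{spread}
applies to $\lambda^{-1}(M_{\lambda^2t}-(a,0))$. Together with \eqref{height},
it shows that $M_{\lambda^2}$ is graphical in $\Cyl(a,3\lambda,\frac32)$ with
slope at most $1$. Since $y\in\B^n(a,3\lambda)$ and $y$ was arbitrary,
$M_{\lambda^2}$ is graphical in $\Cyl(0,\frac32,\frac32)$ with slope at most
$1$.

Now apply Theorem \ref{stay} from time $\lambda^2$ on, with $L=1$ and
$\rho=\Gamma=\frac32$. Here $\sigma<\frac18$ and $\sup|f|\le9n\kappa<\frac14$.
Thus for $t\ge\lambda^2$ the flow is graphical in $\Cyl(0,\frac54,\frac54)$
with $|Dg|\le4$, and $|g|\le9nt<1$ by \eqref{height}. For $t\ge2\lambda^2$,
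Theorem \ref{EH}(i) with $r=\sqrt{t/2}$ gives $|D^2g|\le Ct^{-1/2}$ on
$\B^n(0,\frac98)$. Then \eqref{interp} with $\ell=t^{3/4}$ gives
$|Dg|\le Ct^{1/4}$ on $\B^n(0,1)$.
\end{proof}

\appendix
\section{Appendix}
We record two standard facts about proper maps in the form in which they were
used.

\begin{seclem}\label{sheets}
Let $D\subset\R^n$ be an open ball and let $I,J$ be compact intervals, where
$I$ may be a point. Let $(M_t)_{t\in I}$ be a mean curvature flow in an open
set containing $D\times J$, and suppose that no $M_t$ meets
$D\times\partial J$. For $(t,y)\in I\times D$ let $N(t,y)$ be the number of
points of $M_t\cap(\{y\}\times J)$. Call $(t,y)$ regular if $w>0$ at all these
points.
\begin{enumerate}
\item[(i)] If all pairs are regular, then $N$ is finite and constant. If this
constant is $1$, the graph function is smooth.
\item[(ii)] If $N=1$ at one regular pair, then $N\ge1$ everywhere.
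\end{enumerate}
\end{seclem}

\begin{proof}
The set $\Psi^{-1}(D\times J)$ is open in $I\times M$. The map
$(t,p)\mapsto(t,y(\Psi(t,p)))$ from this set to $I\times D$ is proper, and its
regular values are the regular pairs. By the inverse function theorem it is a
smooth finite covering over a neighbourhood of each of them. This proves (i).

For (ii), take two regular pairs. We may move them slightly into the interior
of $I\times D$, omitting the variable $t$ if $I$ is a point, and join them by
an arc transversal to the map. The preimage of the arc is a compact
one-dimensional manifold whose boundary consists of the two fibres. So $N$ has
the same parity at all regular pairs. A pair with $N=0$ would be regular, and
hence cannot occur.
\end{proof}

\end{document}
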